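\documentclass[12pt]{amsart}

\usepackage{microtype}
\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sEnd}{\mathcal{E}\mathrm{nd}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\PU}{\mathrm{PU}(\nu,1)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
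\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\Om}{\Omega_X^{[1]}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of M\"uller's uniformisation theorem]{A short proof of
M\"uller's Miyaoka--Yau type inequality and uniformisation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller proved a sharp Chern class inequality for minimal log terminal
varieties of numerical dimension at least two. He also showed that the extremal
varieties are the quasi-\'etale quotients of products of an Abelian variety and
a ball quotient. We give a short proof of the whole theorem. One uniform slope
estimate replaces the induction over higher order inequalities. In the case of
equality we split the universal cover directly, without Shafarevich morphisms,
canonical bundle formulae or any known case of the Iitaka and Abundance
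conjectures.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The model for the result discussed here is a classical statement about
surfaces, which combines their classification with \cite{Miy77,Yau77,Miy84}.

\begin{thm*}[Enriques, Kodaira, Miyaoka, Yau]
A smooth projective surface with nef canonical divisor satisfies
$c_1^2\leq 3c_2$. Equality holds exactly when some finite \'etale cover is an
Abelian surface, a product of an elliptic curve with a curve of higher genus,
or a ball quotient.
\end{thm*}

The three extremal types have numerical dimension $0$, $1$ and $2$. In general,
if $X$ is a projective variety of dimension $n$ with $K_X$ nef, its
\emph{numerical dimension} is the largest $\nu$ with
$K_X^\nu\cdot H^{n-\nu}>0$, where $H$ is any ample divisor. M\"uller
\cite{Mul26} found the sharp analogue of the surface theorem for all
$n\geq\nu\geq2$. The purpose of this note is to prove his theorem more simply.

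\subsection{The main result}

We write $c_i(X)$ for the orbifold Chern classes of $X$ and
$\B^\nu\subseteq\C^\nu$ for the unit ball.

\begin{mainthm}[{M\"uller \cite[Thm.\ A]{Mul26}}]
\label{thm-main}
Let $X$ be an $n$-dimensional log terminal projective variety whose canonical
divisor is nef and has numerical dimension $\nu\geq2$. For every ample Cartier
divisor $H$ there is an $\eps_0>0$ with the following properties.
\begin{itemize}
\item[(1)] For all $0\leq\eps<\eps_0$,
\begin{equation}
P_X(\eps):=\Big(2(\nu+1)c_2(X)-\nu c_1(X)^2\Big)\cdot(K_X+\eps H)^{n-2}\geq0.
\tag{$\star$}\label{eq-star}
\end{equation}
\item[(2)] $P_X$ has a zero in $(0,\eps_0)$ if and only if there is a finite
quasi-\'etale Galois cover $A\times B\to X$, where $A$ is an Abelian variety
and $B=\B^\nu/\Lambda$ for a torsion-free cocompact lattice
$\Lambda\subseteq\PU$.
\end{itemize}
If the conditions in \emph{(2)} hold, then the singularities of $X$ are finite
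quotient singularities and $K_X$ is semiample.
\end{mainthm}

We use no result of \cite{Mul26}. That paper also contains higher order
inequalities for mixed polarisations, and a birational structure theorem when
only some coefficients of $P_X$ vanish. These further statements are not
reproved here.

\subsection{Previous results}

For log terminal varieties with ample canonical divisor, the Miyaoka--Yau
inequality and its equality case are due to Greb--Kebekus--Peternell--Taji
\cite{GKPT19,GKPT20}, who built on \cite{Yau77,Sim88}. Guenancia--Taji
\cite{GT22} extended the inequality to minimal pairs. At the other end of the
range, the case $\nu=2$ of \eqref{eq-star} is Miyaoka's inequality
\cite{Miy87}, and Iwai--Matsumura--M\"uller \cite{IMM25} proved
Theorem~\ref{thm-main} in that case. Recent work on these two classical
inequalities in the K\"ahler setting includes \cite{Bed26,IJZ26}.

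For general $\nu$, the only proof we know of is the one in \cite{Mul26}. It
obtains \eqref{eq-star} by induction over the coefficients of $P_X$, analysing
an equality case at each step. The extremal varieties are then determined in
two stages. First, $K_X$ is shown to be semiample. This uses Eyssidieux's
Shafarevich morphism, the fact that its base is of general type, results of
Pereira--Touzet, and Kawamata's theorems on the Iitaka conjecture and on
abundant canonical divisors. Second, the Iitaka fibration is trivialised by
means of H\"oring's structure theorem for manifolds with nef cotangent bundle
and Ambro's canonical bundle formula. Our proof needs neither the induction nor
any of these theorems.

\subsection{Main techniques and overview}

Like \cite{Mul26}, we start from general facts on log terminal varieties:
positivity and semistability of cotangent sheaves, and the Bogomolov--Gieseker
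inequality with its equality case. They are stated in
Section~\ref{sec-prelim}. Two observations then shorten the argument.

The first concerns the Higgs subsheaves $\sF\oplus\sO_X$ of $\Om\oplus\sO_X$.
If $\rk\sF\geq\nu$, generic semipositivity gives exactly the slope bound needed
for \eqref{eq-star}. If $\rk\sF<\nu$, an inequality going back to Enoki
\cite{Eno88} gives the bound to leading order in $\eps$. This case distinction
and the leading order computation both occur in \cite[Sec.\ 3]{Mul26}. What we
add is that the second bound is \emph{strict, uniformly in $\sF$}, and so
absorbs all terms of higher order. We can therefore fix $\eps$ and run the
argument of Miyaoka \cite{Miy87} and Langer \cite{Lan02} just once
(Section~\ref{sec-inequality}). In the case of equality, a quasi-\'etale cover
of $X$ is smooth. For this we follow the method of \cite{IMM25}, as does
\cite{Mul26} (Section~\ref{sec-smooth}).

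The second observation is that, in the case of equality, Simpson's period map
\cite{Sim88} is a submersion from the universal cover to $\B^\nu$, and that it
pulls the Bergman metric back to a \emph{semipositive form representing $K_X$}.
By Yau's theorem, minus this form is a Ricci form, and the rest is classical
differential geometry (Section~\ref{sec-uniformisation}). The route from such a
form to a fibre bundle, through the Bochner principle, the de Rham
decomposition and a solvability argument, is Touzet's \cite[Sec.\ 4.1]{Tou10},
after Eberlein \cite{Ebe83} and Wu--Zheng \cite{WZ02}. See also
\cite{PT13,DPPT24} for general results on numerically flat foliations. The
argument is short when the transverse geometry is that of the ball, and we give
it in full. Semiampleness of $K_X$ is then a consequence of the product
structure.

\subsection{Notational conventions}

Varieties are defined over $\C$, sheaves are coherent, and nef or ample
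$\Q$-divisors are understood to be $\Q$-Cartier. Our terminology for
singularities is that of \cite{KM98}. We write $\sF^\vee$ for the dual of
$\sF$, and $\Om=(\Omega^1_X)^{\vee\vee}$.

\section{Preliminaries}
\label{sec-prelim}

Throughout this section $X$ is a log terminal projective variety of dimension
$n\geq2$.

\subsection{Lattices and finite covers}

We use two classical theorems on Lie groups.

\begin{thm}[{Auslander, see \cite[Thm.\ 8.24]{Rag72}}]
\label{thm-Auslander}
Let $G$ be a Lie group, $R$ a closed connected solvable normal subgroup and
$\Gamma$ a discrete subgroup. Then the closure of the image of $\Gamma$ in
$G/R$ has solvable Lie algebra.
\end{thm}

\begin{thm}[{Borel density, see \cite[Ch.\ V]{Rag72}}]
\label{thm-Borel}
Let $\Sigma\subseteq\PU$ be a closed subgroup such that $\PU/\Sigma$ carries a
finite invariant measure. Then every $\Ad(\Sigma)$-invariant subspace of
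$\mathfrak{su}(\nu,1)$ is an ideal, and the centraliser of $\Sigma$ is trivial.
\end{thm}

A finite surjective morphism of normal varieties is \emph{quasi-\'etale} if it
is \'etale in codimension one. Quasi-\'etale covers of $X$ are log terminal
\cite[Prop.\ 5.20]{KM98}. By \cite[Thm.\ 1.5]{GKP16}, one of them is
\emph{maximally quasi-\'etale}, meaning that all of its own quasi-\'etale
covers are \'etale. The next lemma is a special case of a proposition in
\cite[Sec.\ 2.1]{Mul26}; we give a different proof.

\begin{lem}
\label{lem-Galois}
If $X$ has a finite quasi-\'etale cover by a product $A\times B$ as in
Theorem~\ref{thm-main}, then it has a Galois one.
\end{lem}

\begin{proof}
By purity, the cover is \'etale over $X_\reg$, and the complement of the
preimage of $X_\reg$ has codimension at least two. Hence $T\times\Lambda$,
where $T:=\pi_1(A)$, is a subgroup of finite index in $\Pi:=\pi_1(X_\reg)$. Let
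$N\subseteq T\times\Lambda$ be a normal subgroup of $\Pi$ of finite index. Its
projection to $\Lambda$ has trivial centre by Theorem~\ref{thm-Borel}. So
$T':=N\cap T$ is the centre of $N$, and is therefore normal in $\Pi$.

The intersection of all $\Pi$-conjugates of $T'\times\Lambda$ is normal and of
finite index in $\Pi$. It lies between $T'$ and $T'\times\Lambda$, so it has
the form $T'\times\Lambda'$. The corresponding \'etale cover $A'\times B'$ of
$A\times B$ is Galois over $X_\reg$, hence over $X$.
\end{proof}

\subsection{Higgs sheaves and semistability}
\label{ssec-Higgs}

A \emph{Higgs sheaf} is a reflexive sheaf $\sE$ with a linear map
$\theta\colon\sE\to\sE\otimes\Om$ such that $\theta\wedge\theta=0$. A
\emph{Higgs subsheaf} is a subsheaf which is $\theta$-invariant over $X_\reg$.
If $\alpha$ is a product of $n-1$ nef $\Q$-divisors, we put
$\mu_\alpha(\sE):=c_1(\sE)\cdot\alpha/\rk\sE$. We test $\alpha$-(semi)stability
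on non-zero Higgs subsheaves of smaller rank. The slopes of the subsheaves of a
given torsion-free sheaf are bounded above and have bounded denominators.

For a reflexive subsheaf $\sF\subseteq\Om$, we always equip $\sF\oplus\sO_X$
with Simpson's field $\theta(\xi,f):=(0,1)\otimes\xi$. Every non-zero saturated
Higgs subsheaf of $\sF\oplus\sO_X$ contains $\sO_X$. It therefore equals
$\sF'\oplus\sO_X$ for a saturated subsheaf $\sF'\subseteq\sF$, possibly zero.

\begin{thm}[Miyaoka, Campana--P\u{a}un; Enoki, Guenancia--Taji]
\label{thm-cotangent}
Assume that $K_X$ is nef, and let $\sF\subseteq\Om$ be a subsheaf of rank $r$.
\begin{itemize}
\item[(1)] $(K_X-c_1(\sF))\cdot N_1\cdots N_{n-1}\geq0$ for all nef
$\Q$-divisors $N_i$.
\item[(2)] $c_1(\sF)\cdot(K_X+tH)^{n-1}\leq\frac rn(K_X+tH)^n$ for every ample
divisor $H$ and every rational $t>0$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Let $\sigma\colon Y\to X$ be a log resolution with reduced exceptional
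divisor $E$. Then $K_Y+E$ is pseudoeffective. By \cite[Thm.\ 1.3]{CP19}, this
implies that all quotients of $\Omega^1_Y(\log E)$ have non-negative degree on
movable curve classes. Apply this to the class
$\sigma^*N_1\cdots\sigma^*N_{n-1}$ and to the quotient by the saturated
subsheaf that agrees generically with $\sF$, and use the projection formula.

(2) We argue as in \cite[Sec.\ 3.2]{Mul26}. By Bertini's theorem there is a
klt pair $(X,D)$ with $D\sim_\Q tH$. The orbifold cotangent sheaf of a log
canonical pair with $K_X+D$ nef and big is semistable with respect to $K_X+D$
\cite[Thm.\ C]{GT22}. On an adapted cover $\gamma$, this sheaf has rank $n$ and
first Chern class $\gamma^*(K_X+D)$, and it contains
$(\gamma^*\sF)^{\vee\vee}$. Comparing slopes gives (2).
\end{proof}

\subsection{Chern class inequalities}
\label{ssec-Chern}

We use the $\Q$-Chern classes of \cite[Sec.\ 3]{GKPT19}. Under a quasi-\'etale
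cover, their intersection numbers are multiplied by the degree. Fix an ample
$\Q$-divisor $L$. For Weil divisors $D,D'$ and a reflexive sheaf $\sE$, put
\[
\langle D,D'\rangle:=D\cdot D'\cdot L^{n-2},\qquad
\tau(\sE):=\big(c_1(\sE)^2-2c_2(\sE)\big)\cdot L^{n-2}.
\]
Note that $\tau(\sE\oplus\sO_X)=\tau(\sE)$. Up to a positive factor,
$\langle\,,\rangle$ is the intersection pairing on a general surface cut out by
multiples of $L$. This surface is log terminal, hence $\Q$-factorial, so the
Hodge index theorem applies: if $\langle D',D'\rangle>0$, then
\begin{equation}
\langle D,D\rangle\leq\frac{\langle D,D'\rangle^2}{\langle D',D'\rangle},
\label{eq-Hodge}
\end{equation}
and $\langle D,D\rangle=\langle D,D'\rangle=0$ forces $D\cdot L^{n-1}=0$.

\begin{lem}[{\cite[Lem.\ 2.13]{IMM25}, after \cite{Kaw92}}]
\label{lem-subadditive}
Let $0\to\sF\to\sE\to\sQ\to0$ be exact, with $\sF,\sE$ reflexive and $\sQ$
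torsion-free. Then $\tau(\sE)\leq\tau(\sF)+\tau(\sQ^{\vee\vee})$. If equality
holds, the sequence splits locally outside a closed subset of codimension at
least three.
\end{lem}

The following form of the Bogomolov--Gieseker inequality combines results of
\cite{Lan24} and \cite{GKPT20}.

\begin{thm}[{\cite[Prop.\ 2.10]{IMM25}}]
\label{thm-BG}
Let $\sE$ be a Higgs sheaf which is $(M\cdot L^{n-2})$-semistable for some
ample $\Q$-divisor $M$. Then
\begin{equation}
\tau(\sE)\leq\frac{\langle c_1(\sE),c_1(\sE)\rangle}{\rk\sE}.
\label{eq-BG}
\end{equation}
If equality holds and $X$ is maximally quasi-\'etale, then $\sEnd(\sE)$ is
locally free.
\end{thm}

\begin{cor}
\label{cor-BG}
Inequality \eqref{eq-BG} also holds if $\sE$ is $(N\cdot L^{n-2})$-stable for a
nef $\Q$-divisor $N$.
\end{cor}

\begin{proof}
Since denominators are bounded, the $(N\cdot L^{n-2})$-slopes of the Higgs
subsheaves of smaller rank stay a fixed positive amount below that of $\sE$.
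Their $L^{n-1}$-slopes are bounded above. So $\sE$ remains stable when $N$ is
replaced by the ample $\Q$-divisor $N+\delta L$, for small rational $\delta>0$.
\end{proof}

\section{Proof of the inequality \texorpdfstring{($\star$)}{(*)}}
\label{sec-inequality}

In this section $X$, $H$ and $\nu$ are as in Theorem~\ref{thm-main}. We
abbreviate $K:=K_X$ and $L_t:=K+tH$. The inequality will follow from one
estimate.

\begin{prop}
\label{prop-slope}
There is an $\eps_1>0$ such that, for every rational $0<\eps<\eps_1$ and every
subsheaf $\sF\subseteq\Om$ of rank $r<\nu$,
\[
\frac{c_1(\sF)\cdot\alpha}{r+1}<\frac{K\cdot\alpha}{\nu+1}
\qquad\text{for both}\quad
\alpha=L_\eps^{n-1}\quad\text{and}\quad\alpha=K\cdot L_\eps^{n-2}.
\]
\end{prop}

\subsection{Proof of the slope estimate}

\begin{proof}[Proof of Proposition~\ref{prop-slope}]
Put $a:=K^\nu\cdot H^{n-\nu}>0$, and fix an integer $q\geq1$ such that $qK$ is
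Cartier. As $\nu\geq2$, the binomial formula gives, for $t\to0$,
\begin{equation}
K^j\cdot L_t^{n-j}=\binom{n-j}{\nu-j}\,a\,t^{n-\nu}\big(1+O(t)\big),
\qquad j=0,1,2.
\label{eq-asymptotics}
\end{equation}
In particular,
\begin{equation}
\frac{L_t^n}{n}=\frac{K\cdot L_t^{n-1}}{\nu}\big(1+O(t)\big).
\label{eq-ratio}
\end{equation}
Since $(\nu-1)(\nu+1)<\nu^2$, we can thus choose $0<\eps_1\leq1$ such that for
all $0<\eps<\eps_1$
\begin{align}
\frac{\nu-1}{\nu}\cdot\frac{L_\eps^n}{n}
&<\frac{K\cdot L_\eps^{n-1}}{\nu+1},\label{eq-choice-1}\\
K^2\cdot L_\eps^{n-2}&<q^{-n}\eps^{n-\nu-1},\label{eq-choice-2}\\
\frac{\nu}{\nu+1}\,K^2\cdot L_\eps^{n-2}
&<\binom{n-2}{\nu-2}\,a\,\eps^{n-\nu}.\label{eq-choice-3}
\end{align}
None of these conditions involves $\sF$.

For $\alpha=L_\eps^{n-1}$, the assertion follows from
Theorem~\ref{thm-cotangent}(2) and \eqref{eq-choice-1}, because
$\frac r{r+1}\leq\frac{\nu-1}\nu$.

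For $\alpha=K\cdot L_\eps^{n-2}$, set $D:=K-c_1(\sF)$. We have to show that
\begin{equation}
D\cdot K\cdot L_\eps^{n-2}>\frac{\nu-r}{\nu+1}\,K^2\cdot L_\eps^{n-2}.
\label{eq-goal}
\end{equation}
The numbers $d_j:=D\cdot K^j\cdot H^{n-1-j}$, $0\leq j\leq n-1$, lie in
$q^{-n}\Z$, as $D$ is an integral Weil divisor. They are non-negative by
Theorem~\ref{thm-cotangent}(1). So the left-hand side of \eqref{eq-goal} is at
least as large as each term of its expansion
\[
D\cdot K\cdot L_\eps^{n-2}
=\sum_{j=1}^{n-1}\binom{n-2}{j-1}\,d_j\,\eps^{n-1-j}.
\]

If $d_j>0$ for some $j\geq\nu$, the corresponding term is at least
$q^{-n}\eps^{n-\nu-1}$, and \eqref{eq-goal} follows from \eqref{eq-choice-2}.

Otherwise
$D\cdot L_t^{n-1}=\binom{n-1}{\nu-1}d_{\nu-1}t^{n-\nu}+O(t^{n-\nu+1})$. On the
other hand, Theorem~\ref{thm-cotangent}(2) and \eqref{eq-ratio} give, for
rational $t>0$,
\[
D\cdot L_t^{n-1}\geq K\cdot L_t^{n-1}-\frac rnL_t^n
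=\Big(\frac{\nu-r}{\nu}+O(t)\Big)K\cdot L_t^{n-1}.
\]
Dividing by $t^{n-\nu}$ and letting $t\to0$, we obtain
$d_{\nu-1}\geq\frac{\nu-r}{\nu}\,a$ from \eqref{eq-asymptotics}. The term with
$j=\nu-1$ is therefore at least
$\frac{\nu-r}{\nu}\binom{n-2}{\nu-2}a\,\eps^{n-\nu}$, and \eqref{eq-goal}
follows from \eqref{eq-choice-3}.
\end{proof}

\subsection{From slopes to Chern classes}

Fix a rational number $0<\eps<\eps_1$. We use the notation of
Subsection~\ref{ssec-Chern} with $L:=L_\eps$, and put
$v:=\langle K,K\rangle>0$. Then
\begin{equation}
P_X(\eps)=v-(\nu+1)\,\tau\big(\Om\big).
\label{eq-P}
\end{equation}

\begin{prop}
\label{prop-inequality}
We have $P_X(\eps)\geq0$. If $P_X(\eps)=0$, then there is a saturated subsheaf
$\sF\subseteq\Om$ of rank $\nu$ with
\[
\langle c_1(\sF),K\rangle=\langle c_1(\sF),c_1(\sF)\rangle=v
\qquad\text{and}\qquad
\tau(\sF)=\tau\big(\Om\big)=\frac v{\nu+1}.
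\]
\end{prop}

\begin{proof}
Let $\alpha:=K\cdot L^{n-2}$. Refining the Harder--Narasimhan filtration, we
obtain saturated Higgs subsheaves
\[
0=\sE_0\subsetneq\sE_1\subsetneq\dots\subsetneq\sE_\ell=\Om\oplus\sO_X
\]
such that the Higgs sheaves $\sG_i:=(\sE_i/\sE_{i-1})^{\vee\vee}$ are
$\alpha$-stable, with slopes $\mu_1\geq\dots\geq\mu_\ell$. By
Subsection~\ref{ssec-Higgs}, $\sG_1=\sE_1=\sF\oplus\sO_X$ for a saturated
subsheaf $\sF\subseteq\Om$, and the other $\sG_i$ carry the zero field.

We have $\mu_\ell\geq0$. This is clear if $\ell=1$. If $\ell>1$, then
$\sE_\ell/\sE_{\ell-1}$ is a quotient of $\Om$ and
Theorem~\ref{thm-cotangent}(1) applies. Moreover,
\[
\mu_1=\frac{\langle c_1(\sF),K\rangle}{\rk\sF+1}\leq\frac v{\nu+1},
\]
with equality only if $\rk\sF=\nu$ and $\langle c_1(\sF),K\rangle=v$. Indeed,
for $\rk\sF<\nu$ the inequality is strict by Proposition~\ref{prop-slope}. For
$\rk\sF\geq\nu$ we use that $\langle c_1(\sF),K\rangle\leq v$, again by
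Theorem~\ref{thm-cotangent}(1).

Write $r_i:=\rk\sG_i$ and $D_i:=c_1(\sG_i)$, so that
$\langle D_i,K\rangle=r_i\mu_i$ and $\sum r_i\mu_i=v$. Applying in turn
Lemma~\ref{lem-subadditive}, Corollary~\ref{cor-BG}, \eqref{eq-Hodge} and
$0\leq\mu_i\leq\mu_1$, we get
\[
\tau\big(\Om\big)\leq\sum_i\tau(\sG_i)
\leq\sum_i\frac{\langle D_i,D_i\rangle}{r_i}
\leq\sum_i\frac{r_i\mu_i^2}{v}
\leq\mu_1\leq\frac v{\nu+1}.
\]
By \eqref{eq-P}, this says that $P_X(\eps)\geq0$.

If $P_X(\eps)=0$, all five inequalities are equalities, the second and third
term by term. The last one gives $\rk\sF=\nu$ and $\langle D_1,K\rangle=v$. The
third then gives $\langle D_1,D_1\rangle=v$, and the second gives
$\tau(\sF)=\tau(\sG_1)=v/(\nu+1)$.
\end{proof}

\section{On the smoothness of extremal varieties}
\label{sec-smooth}

We keep the notation of Section~\ref{sec-inequality}, including the rational
number $\eps$ and the polarisation $L$. Here we reduce the case of equality to
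a statement about manifolds.

\begin{prop}
\label{prop-smooth}
Assume that $X$ is maximally quasi-\'etale and that $P_X(\eps)=0$. Then $X$ is
smooth, and there is an exact sequence of vector bundles
\begin{equation}
0\to\sF\to\Om\to\sQ\to0
\label{eq-ses}
\end{equation}
with $\rk\sF=\nu$ such that
\begin{itemize}
\item[(1)] the Higgs bundle $\sF\oplus\sO_X$ is $L^{n-1}$-stable and attains
equality in \eqref{eq-BG};
\item[(2)] $c_1(\sQ)=0$ in $H^2(X,\R)$, and $\tau(\sQ)=0$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\sF$ from Proposition~\ref{prop-inequality}, and let $\sQ$ be the
torsion-free quotient.

\smallskip
\emph{Step 1: Numerical properties.}
The divisor $D:=c_1(\sQ)=K-c_1(\sF)$ satisfies
$\langle D,K\rangle=\langle D,D\rangle=0$. Hence $D\cdot L^{n-1}=0$ by the
Hodge index theorem, and $\sF\oplus\sO_X$ has $L^{n-1}$-slope
$K\cdot L^{n-1}/(\nu+1)$. Its non-zero proper saturated Higgs subsheaves are of
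the form $\sF'\oplus\sO_X$ with $\rk\sF'<\nu$, so it is $L^{n-1}$-stable by
Proposition~\ref{prop-slope}. It attains equality in \eqref{eq-BG} by
Proposition~\ref{prop-inequality}.

The sheaf $\sQ$ has $L^{n-1}$-degree zero, and its quotients have non-negative
degree by Theorem~\ref{thm-cotangent}(1). Thus $\sQ^{\vee\vee}\oplus\sO_X$,
with the zero field, is $L^{n-1}$-semistable, and \eqref{eq-BG} gives
$\tau(\sQ^{\vee\vee})\leq0$. Since $\tau(\sF)=\tau(\Om)$,
Lemma~\ref{lem-subadditive} gives the opposite inequality. So
$\tau(\sQ^{\vee\vee})=0$, and equality holds in both results. In particular,
\eqref{eq-ses} splits locally on an open set $X^\circ$ whose complement has
codimension at least three, and $\sQ=\sQ^{\vee\vee}$ on $X^\circ$.

\smallskip
\emph{Step 2: Local freeness.}
By Theorem~\ref{thm-BG}, the sheaves $\sEnd(\sF\oplus\sO_X)$ and
$\sEnd(\sQ^{\vee\vee}\oplus\sO_X)$ are locally free. So are their direct
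summands $\sF$ and $\sQ^{\vee\vee}$.

We now use a standard depth argument, cf.\ \cite[Lem.\ 9.9]{AD13}. Let
$U\subseteq X$ be an affine open set. Over $U\cap X^\circ$, the extension
\eqref{eq-ses} is given by a class in
$H^1(U\cap X^\circ,\sQ^\vee\otimes\sF)$. This group vanishes, because $X$ is
Cohen--Macaulay \cite[Thms.\ 5.10, 5.22]{KM98} and we have removed a set of
codimension at least three. Hence $\Om\cong\sF\oplus\sQ^{\vee\vee}$ over
$U\cap X^\circ$, compatibly with the inclusion of $\sF$. By reflexivity the
same holds over $U$. Therefore $\Om$ and $\sQ$ are locally free.

A log terminal variety with locally free tangent sheaf is smooth
\cite[Thm.\ 6.1]{GKKP11}. Finally, $D\cdot L^{n-1}=D^2\cdot L^{n-2}=0$ implies
$c_1(\sQ)=0$ in $H^2(X,\R)$ by the Hodge--Riemann relations.
\end{proof}

\section{Uniformisation: proof of Theorem \ref{thm-main}}
\label{sec-uniformisation}

It remains to identify the manifolds produced in the previous section.

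\begin{prop}
\label{prop-product}
Let $X$ be a projective manifold with an ample $\Q$-divisor $L$ and an exact
sequence \eqref{eq-ses} having the properties listed in
Proposition~\ref{prop-smooth}. Then a finite \'etale cover of $X$ is a product
$A\times B$ as in Theorem~\ref{thm-main}.
\end{prop}

Put $m:=n-\nu$ and $\Gamma:=\pi_1(X)$, and let $\widetilde X$ be the universal
cover. Let $\sV:=\sQ^\vee\subseteq\sT_X$; this is a subbundle of rank $m$ with
quotient $\sF^\vee$.

\subsection{The universal cover}

\begin{lem}
\label{lem-cover}
There is a biholomorphism $\widetilde X\cong\C^m\times\B^\nu$ under which
$\Gamma$ becomes a cocompact lattice in
$G:=(\C^m\rtimes\mathrm U(m))\times\PU$.
\end{lem}

\begin{proof}
\emph{Step 1: The period map.}
The Higgs bundle $\sE:=\sF\oplus\sO_X$ is a stable system of Hodge bundles
which attains equality in \eqref{eq-BG}. By Simpson's theorem
\cite[Thm.\ 1, Prop.\ 3.4 and Sec.\ 8]{Sim88}, it carries a Hermitian metric
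$h=h_\sF\oplus h_\sO$ such that $\nabla:=\nabla_h+\theta+\theta^*$ is
projectively flat. Here $\nabla_h$ is the Chern connection and $\theta^*$ is
the adjoint of $\theta$.

Since $\theta+\theta^*$ is self-adjoint and interchanges the two summands,
$\nabla$ preserves the form $h_\sF\oplus(-h_\sO)$, which has signature
$(\nu,1)$. Over $\widetilde X$, parallel transport therefore identifies all
fibres of $\sE$ with $\C^{\nu,1}$ up to scalars, with monodromy
$\rho\colon\Gamma\to\PU$. View $\B^\nu$ as the space of positive definite
hyperplanes in $\C^{\nu,1}$. The fibres of $\sF$ then define a
$\rho$-equivariant map
\[
p\colon\widetilde X\to\B^\nu.
\]
Its differential is the second fundamental form of $\sF\subseteq(\sE,\nabla)$.
As $\nabla_h$ preserves $\sF$ and $\theta^*$ kills it, this is the $(1,0)$-form
$\theta$. So $p$ is holomorphic, and $dp$ is the lift of the natural surjection
$\sT_X\to\mathcal{H}\mathrm{om}(\sF,\sE/\sF)=\sF^\vee$. Thus $p$ is a
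submersion and $\ker dp$ is the lift of $\sV$.

Let $\omega_\B$ be the invariant metric on $\B^\nu$ with
$\Ric\omega_\B=-\omega_\B$. Then $p^*\omega_\B$ descends to a closed
semipositive $(1,1)$-form $\eta$ on $X$ with kernel $\sV$. The metric which
$\omega_\B$ induces on $\det\sF^\vee$ has curvature form $-\eta$. Since
$c_1(\sQ)=0$, it follows that $-\eta$ represents
$2\pi c_1(\sF^\vee)=2\pi c_1(X)$.

\smallskip
\emph{Step 2: The subbundle $\sV$ is parallel and flat.}
By Yau's solution of the Calabi conjecture \cite{Yau78}, there is a K\"ahler
metric $\omega\in c_1(L)$ with
\[
\Ric\omega=-\eta\leq0.
\]
As $c_1(\sQ)=0$, the line bundle $\det\sQ$ has a flat Hermitian metric. The
induced metric on $\bigwedge^m\sT_X\otimes\det\sQ$ then has seminegative mean
curvature. By the Bochner principle \cite[Thm.\ III.1.9]{Kob87}, all
holomorphic sections of this bundle are parallel. One such section is the
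inclusion $\det\sV\hookrightarrow\bigwedge^m\sT_X$, so $\sV$ is a parallel
subbundle of $\sT_X$.

The mean curvature of $\sV$ is therefore the restriction of the Ricci
endomorphism. This is zero, because $\sV=\ker\eta$. For a bundle with zero mean
curvature, the Chern--Weil formula expresses $-\tau$ as a positive multiple of
the squared $L^2$-norm of the curvature \cite[Sec.\ IV.4]{Kob87}. Since
$\tau(\sV)=\tau(\sQ)=0$, the bundle $\sV$ is flat.

\smallskip
\emph{Step 3: Splitting.}
Apply de Rham's theorem to the parallel decomposition
$\sT_X=\sV\oplus\sV^\perp$. It gives a product of complete simply connected
K\"ahler manifolds $\widetilde X=\C^m\times W$, where the first factor is
Euclidean by Step 2. The group $\Gamma$ preserves both summands, so it acts
diagonally, by holomorphic isometries of the factors.

The map $p$ is constant along $\C^m$ and induces a local biholomorphism
$W\to\B^\nu$. As $X$ is compact, $\eta\geq c\,\omega$ on $\sV^\perp$ for some
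$c>0$. So $p^*\omega_\B$ is a complete metric on $W$. It follows that
$W\to\B^\nu$ is a covering map, hence an isomorphism.

Thus $\Gamma\subseteq G$. The space $\C^m\times\B^\nu$ is the quotient of $G$
by a compact subgroup, and $\Gamma$ acts on it properly discontinuously and
cocompactly. So $\Gamma$ is a cocompact lattice.
\end{proof}

\subsection{Splitting a finite cover}

\begin{proof}[Proof of Proposition~\ref{prop-product}]
Let $\Lambda$ be the projection of $\Gamma\subseteq G$ to $\PU$, and let
$\Sigma$ be its closure.

\smallskip
\emph{Step 1: $\Lambda$ is a cocompact lattice.}
By Theorem~\ref{thm-Auslander} with $R=\C^m$, the closure of the image of
$\Gamma$ in $\mathrm U(m)\times\PU$ has solvable Lie algebra. Since
$\mathrm U(m)$ is compact, this closure maps onto $\Sigma$. So the Lie algebra
$\mathfrak s$ of $\Sigma$ is solvable. The finite invariant measure on
$G/\Gamma$ pushes forward to one on $\PU/\Sigma$. By Theorem~\ref{thm-Borel},
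$\mathfrak s$ is an ideal of the simple Lie algebra $\mathfrak{su}(\nu,1)$.
Hence $\mathfrak s=0$ and $\Lambda$ is discrete. It is cocompact because
$\Gamma$ is.

\smallskip
\emph{Step 2: A finite \'etale cover of $X$ is a principal bundle.}
We are free to replace $\Gamma$ by a subgroup of finite index. By Selberg's
lemma we may thus assume that $\Lambda$ is torsion-free. The second projection
then induces a submersion $f\colon X\to B:=\B^\nu/\Lambda$. Its fibres are
compact and isomorphic to $\C^m/\Gamma_0$, where
$\Gamma_0:=\ker(\Gamma\to\Lambda)$. By Bieberbach's theorem, the translations
in $\Gamma_0$ form a lattice $T\subseteq\C^m$.

The subgroup $T$ is normal in $\Gamma$, so the image of $\Gamma$ in
$\mathrm U(m)$ preserves the lattice $T$ and is finite. Shrinking $\Gamma$
again, we may assume that it acts on $\C^m$ by translations. Now $\Gamma_0=T$,
and all translations of $\C^m$ commute with $\Gamma$. Hence $A:=\C^m/T$ acts on
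$X$ and makes $f$ a principal $A$-bundle. Being isomorphic to a fibre of $f$,
the torus $A$ is projective.

\smallskip
\emph{Step 3: The bundle is trivial after a finite \'etale base change.}
This is the usual argument with the Albanese map. The connected group $A$ acts
on $\Alb(X)$ by translations, through a homomorphism $j\colon A\to\Alb(X)$. The
forms $dz_1,\dots,dz_m$ on $\C^m$ descend to $X$ and restrict to a basis of the
holomorphic one-forms on each orbit. So $j$ has finite kernel. By Poincar\'e's
reducibility theorem, there is a homomorphism $\Alb(X)\to A$ whose composition
with $j$ is multiplication by an integer $k\geq1$. Composing it with the
Albanese map, we get $g\colon X\to A$ with
\[
g(u\cdot x)=ku+g(x)\qquad\text{for all }u\in A,\ x\in X.
\]
Hence $(g,f)\colon X\to A\times B$ is finite \'etale. A connected component
$B'$ of $g^{-1}(0)$ is then finite \'etale over $B$, and so is a ball quotient.
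The principal bundle $X\times_BB'\to B'$ has a section. Therefore
$A\times B'\cong X\times_BB'$, which is a finite \'etale cover of $X$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $X_1\to X$ be a maximally quasi-\'etale cover, of degree $d$, and polarise
$X_1$ by the pull-back of $H$. Then $K_{X_1}$ is nef of numerical dimension
$\nu$, and $P_{X_1}=d\cdot P_X$. Let $\eps_1$ be the constant of
Proposition~\ref{prop-slope} for $X_1$. By Proposition~\ref{prop-inequality}
and continuity, $P_X\geq0$ on $[0,\eps_1]$. Choose $0<\eps_0\leq\eps_1$ such
that the polynomial $P_X$ either vanishes identically or has no zero in
$(0,\eps_0)$. Then (1) holds.

Suppose that $P_X$ has a zero in $(0,\eps_0)$. Then $P_{X_1}$ vanishes
identically, in particular at a rational point of $(0,\eps_1)$. By
Propositions~\ref{prop-smooth} and~\ref{prop-product}, a finite \'etale cover
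of $X_1$ is a product of the required kind. Lemma~\ref{lem-Galois} provides
such a product $A\times B$ which is Galois over $X$.

Conversely, let $\pi\colon A\times B\to X$ be a cover as in (2). The ball
quotient $B$ has constant holomorphic sectional curvature, so its total Chern
class in real cohomology is $\big(1+\frac{c_1(B)}{\nu+1}\big)^{\nu+1}$. Hence
$2(\nu+1)c_2(B)=\nu c_1(B)^2$. As $\sT_A$ is trivial, the same identity holds
on $A\times B$, and $P_X$ vanishes identically for every $H$.

In this situation $X$ is the quotient of a manifold by a finite group, so it
has finite quotient singularities. Moreover, $\pi^*K_X=K_{A\times B}$ is the
pull-back of the ample divisor $K_B$. Fix $k\geq1$ such that $kK_X$ is Cartier
and $\pi^*(kK_X)$ is basepoint free. Given $x\in X$, choose a section of
$\pi^*(kK_X)$ with no zero on $\pi^{-1}(x)$. The product of its Galois
conjugates descends to a pluricanonical section on $X$ that does not vanish at
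$x$. So $K_X$ is semiample.
\end{proof}

\end{document}
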